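# The cost of a fixed scan order in Gibbs sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbs samplers are usually run in a fixed cyclic order, but most of their theory concerns random updates. The general comparison between the two loses a factor $n^2$, where $n$ is the number of blocks. We reduce this loss to a constant or a polylogarithm for dense spin systems and for smooth continuous targets.

For a class of spin systems that includes the Sherrington–Kirkpatrick model at every temperature, the two spectral gaps agree up to constants, and one sweep is hypercontractive. For smooth strongly log-concave targets with condition number $\kappa$, relative entropy decays in $O(\kappa^2\log^2n)$ sweeps, and both exponents are optimal. A polylogarithmic bound persists without convexity. We also prove a sharp spectral gap decomposition for systematic-scan Metropolis-within-Gibbs with any number of blocks.

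## 1. The problem and previous work

Let $\pi$ be a probability measure on a product of $n\ge2$ blocks, and let $P_j$ resample block $j$ from its full conditional. One *sweep* of the systematic scan is the kernel
$$T=P_1P_2\cdots P_n .$$
The labelling of the blocks is arbitrary.

We compare $T$ with the random scan (Glauber dynamics), which updates each block at rate one. One unit of time thus costs as much as one sweep. Its Dirichlet form is $\mathcal E(f,g)=\sum_j\langle f,(I-P_j)g\rangle$. Its spectral gap $\lambda$ and modified log-Sobolev constant $\rho$ are the best constants in
$$\lambda\operatorname{Var}_\pi f\le\mathcal E(f,f),\qquad \rho\operatorname{Ent}_\pi f\le\mathcal E(f,\log f).$$
They satisfy $\rho\le2\lambda\le2$.

Function norms are taken in $L^2(\pi)$ unless indicated, and matrix norms are operator norms. We write
$$\Pi f=\pi(f),\qquad \operatorname{Gap}(T)=1-\|T-\Pi\|^2,\qquad \ell=\lceil\log_2n\rceil .$$
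The letters $c,C$ denote positive universal constants.

The best previous results that I know are the following.

**General targets.** One always has
$$\frac{\lambda}{\lambda+n^2}\le\operatorname{Gap}(T)\le4\lambda,\tag{1}$$
and the factor $n^2$ cannot be improved [2, 8, 9, 13]. Diaconis [6] and Levin and Peres [15] asked whether the two scans have mixing times within logarithmic factors of each other. This fails in general [21], so the question is for which targets it holds.

**Spin systems.** For interaction degree $\Delta$, the $n^2$ in (1) improves to $\Delta^2$ [2, 4]. Blanca and Rafid [4] show that approximate tensorization of entropy gives total variation mixing in $O(\log n)$ sweeps, under marginal and connectivity assumptions. Their constant is exponential in $\Delta$. Results for unbounded degree require special structure, such as a Dobrushin condition or monotonicity (see the references in [4]). For the Sherrington–Kirkpatrick (SK) model I know of nothing better than (1).

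**Continuous targets.** For smooth strongly log-concave $\pi$, Ascolani, Lavenant and Zanella [3] proved that the random scan contracts entropy in time $O(\kappa)$. They left the systematic scan open and expected it to be slower. Combining their theorem with (1) gives only a relaxation time of $O(n^2\kappa)$ sweeps. The bounds of [12] under isoperimetry are also polynomial in the dimension. For Gaussian targets the problem reduces to the Gauss–Seidel iteration [22], whose worst case is studied in [18, 23].

**Inexact updates.** For the random scan, replacing exact conditional draws by Markov steps costs only the worst local gap [20]. Qin [19] placed this in a general theory of spectral gap decomposition and obtained a systematic-scan version for two blocks; see also [11]. For $n$ blocks, the known comparisons pass through the random scan and lose powers of $n$ [13, 14].

## 2. Results

### Spin systems

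Let $\pi\propto e^{H}$ on a product $\Omega=\prod_j\Omega_j$ of finite sets with $|\Omega_j|\ge2$, where $H$ is real-valued. Given $x,y,y',s,s'\in\Omega$, let $y^i$ be $y$ with $y_i$ replaced by $y_i'$. Put
$$b_{ij}(u)=H(x_{<j},u,y^i_{>j})-H(x_{<j},u,y_{>j}),\qquad B_{ij}=b_{ij}(s_j)-b_{ij}(s_j').$$
Thus $B$ is a strictly lower triangular matrix of mixed second differences of $H$.

Over all choices of $x,y,y',s,s'$, let $\Theta$ be the largest value of $\|B\|$. Let $\sigma\le\Theta$ be the largest Euclidean norm of a row of $B$. Define
$$A=\tfrac12\,\Theta^2e^{2\sigma+\sigma^2/4}.$$
This constant does not depend on external fields, and it need not be small.

Let $t^{\rm scan}_\infty$ be the least $t$ such that $\max_{x,y}|T^t(x,y)/\pi(y)-1|\le e^{-2}$. Define $t_\infty^{\rm Gl}$ in the same way for Glauber dynamics. Put
$$\pi_*=\min_x\pi(x),\qquad b_*=\min_{j,x}\pi(x_j\mid x_{-j}),\qquad \Lambda=\log\log(16/\pi_*).$$

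**Theorem 1.** *Let $\eta=A/(A+\rho)$.*

*(a) The spectral gaps satisfy* $\displaystyle\frac{2\lambda}{A+2\lambda}\le\operatorname{Gap}(T)\le4\lambda$.

*(b) For all $q\ge1$, all functions $f$ and all probability measures $\mu$,*
$$\|Tf\|_q\le\|f\|_{1+\eta(q-1)},\qquad \mathrm{KL}(\mu T|\pi)\le\eta\,\mathrm{KL}(\mu|\pi).$$

*(c) We have $t_\infty^{\rm scan}\le10\lceil(1+A/\rho)\Lambda\rceil$. Moreover,*
$$\frac{c}{\Lambda\log(1/b_*)}\le\frac{t_\infty^{\rm scan}}{t_\infty^{\rm Gl}}\le C(1+A)\Lambda .$$

The upper bound in (a) is (1), and the lower bound in (c) follows from an idea in [10]. The new content is that the systematic scan is not slower.

**Corollary 2.** *Let $H(x)=\sum_{j<i}J_{ij}\langle x_i,x_j\rangle+\sum_ih_i(x_i)$, where $J$ is symmetric with zero diagonal and the spins lie in a Euclidean unit ball. This includes Ising and Potts models. The following bounds hold simultaneously for all scan orders and all fields $h_i$.*

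1. *If $\max_i\sum_j|J_{ij}|\le K$, then $A\le C_K$.*
2. *In the SK model, where the $J_{ij}$, $j<i$, are independent $N(0,\beta^2/n)$, we have $A\le C_\beta$ with probability $1-o(1)$, for every $\beta>0$.*
3. *If $\|J\|\le K$, then $A\le C_K\ell^2$.*

In case 1, with bounded fields and alphabets, the two uniform mixing times are therefore within a factor $O(\log n)$ of each other. This holds at every temperature and for any degree.

Glauber estimates for the SK model also transfer directly. The preprint [17] gives $\lambda\ge c_\beta$ at zero field for $\beta<1$, so every scan order then relaxes in $O(1)$ sweeps. The preprint [25] gives $\rho\ge c_\beta$ for $\beta<1/2$, so every order then has $t_\infty^{\rm scan}=O(\log n)$ for polynomially bounded fields. Both statements hold with high probability. These preprints are used nowhere else.

### Continuous targets

Now block $j$ is $\mathbb R^{d_j}$, and $d=\sum_jd_j$.

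**Theorem 3.** *Let $\pi\propto\exp(-U(x)-\sum_jV_j(x_j))$, where $U$ is $m$-strongly convex and $\nabla U$ is $L$-Lipschitz. Each $V_j$ is convex and lower semicontinuous, and may take the value $+\infty$. Put $\kappa=L/m$. Then for every $\mu$,*
$$\mathrm{KL}(\mu T|\pi)\le\Big(1-\frac1{1+(\kappa-1)^2\ell^2/4}\Big)\mathrm{KL}(\mu|\pi).$$
*In particular, $\operatorname{Gap}(T)\ge[1+(\kappa-1)^2\ell^2/4]^{-1}$.*

*Conversely, let $\kappa\ge2$ and $n\ge\kappa^8$. There is a Gaussian $\pi$ on $\mathbb R^n$ with condition number at most $\kappa$, and a translate $\mu\neq\pi$ of it, such that*
$$\mathrm{KL}(\mu T^t|\pi)\ge\tfrac14\mathrm{KL}(\mu|\pi)\qquad\text{for all }t\le c\,\kappa^2\log^2n.$$

In this range the worst case is thus $\Theta(\kappa^2\log^2n)$ sweeps, against $\Theta(\kappa)$ for the random scan. When all $V_j$ vanish, the standard start $N(\arg\min U,L^{-1}I)$ has relative entropy at most $\frac d2\log\kappa$. So $O(\kappa^2\ell^2\log(d\kappa/\varepsilon))$ sweeps give error $\varepsilon$.

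Convexity can be dropped if the full conditionals satisfy Talagrand's inequality:
$$W_2^2\big(\nu,\pi(\cdot\mid x_{-j})\big)\le\frac2m\mathrm{KL}\big(\nu\,\big|\,\pi(\cdot\mid x_{-j})\big)\qquad\text{for all }j,\ x_{-j},\ \nu.\tag{2}$$
This holds when the conditionals are $m$-strongly log-concave. More generally, it holds when they satisfy a log-Sobolev inequality with constant $m$ [24, Ch. 22].

**Theorem 4.** *Let $\pi\propto e^{-U}$, where $\nabla U$ is $L$-Lipschitz, and assume (2). Let $0<m,\alpha\le L$ and $K=180L^2\ell^4/(\alpha m)$.*

*(a) If $\operatorname{Ent}_\pi f^2\le\frac2\alpha\pi(|\nabla f|^2)$ for all smooth $f$, then $\mathrm{KL}(\mu T|\pi)\le\frac K{1+K}\mathrm{KL}(\mu|\pi)$ for all $\mu$.*

*(b) If $\operatorname{Var}_\pi f\le\frac1\alpha\pi(|\nabla f|^2)$ for all smooth $f$, then $\operatorname{Gap}(T)\ge\frac1{1+K}$.*

Condition (2) implies a conditional Poincaré inequality with constant $m$, so (b) applies with $\alpha=\lambda m$. This gives the direct comparison $\operatorname{Gap}(T)\ge c\,(m/L)^2\ell^{-4}\lambda$.

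### Inexact updates

**Theorem 5.** *Let $\pi$ be arbitrary. For each $j$, let $K_j$ be a $\pi$-invariant kernel that changes only block $j$, with $\|K_j-P_j\|\le r<1$. Put $S=K_1\cdots K_n$. Then for all $f\in L^2(\pi)$,*
$$\|f\|^2-\|Sf\|^2\ge\frac{1-r}{1+r}\big(\|f\|^2-\|Tf\|^2\big).$$
*Hence $\operatorname{Gap}(S)\ge\frac{1-r}{1+r}\operatorname{Gap}(T)$.*

This is a spectral gap decomposition in the sense of [19], with no loss in $n$. No better constant independent of $n$ is possible: in the pyramid examples computed in [13, §§3.3, 4.2], the ratio of the gaps tends to $(1-r)/(1+r)$.

All the gap bounds above therefore pass to Metropolis-within-Gibbs. For example, take scalar blocks and $V_j=0$ in Theorem 3. The multiscale Metropolis kernels of [19, §8] have $1-r\ge c/\log(2\kappa)$, so $\operatorname{Gap}(S)\ge c/(\kappa^2\log(2\kappa)\log^2n)$.

**Scope.** Theorem 1 excludes hard constraints, which [4] allows in bounded degree. It compares uniform mixing times, and it does not settle the question of [6, 15] with total variation on both sides. I do not know whether $\ell^4$ in Theorem 4 can be lowered to $\ell^2$.

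## 3. A nonlinear triangular truncation inequality

For linear maps, the next lemma is the classical bound on triangular truncation. The dyadic argument of Rademacher and Menshov in fact needs only a Lipschitz condition.

**Lemma 6.** *Let $F=(F_1,\dots,F_n):\mathbb R^d\to\mathbb R^d$ be $K$-Lipschitz, and let $z^j=(y_{\le j},x_{>j})$. Then*
$$\sum_j|F_j(z^j)-F_j(y)|^2\le K^2\ell^2|x-y|^2 .$$

*Proof.* Put $R(a,b)^2=\sum_{a<j\le b}|F_j(z^j)-F_j(z^b)|^2$. We show by induction on $k$ that $R(a,b)\le Kk|z^a-z^b|$ whenever $b-a\le2^k$.

If $b-a=1$, then $R(a,b)=0$. Otherwise split $(a,b]$ at an index $e$ into two parts of length at most $2^{k-1}$. Minkowski's inequality gives
$$R(a,b)\le\big(R(a,e)^2+R(e,b)^2\big)^{1/2}+|F(z^e)-F(z^b)|.$$
The vectors $z^a-z^e$ and $z^e-z^b$ are orthogonal. So the first term is at most $K(k-1)|z^a-z^b|$, and the second is at most $K|z^a-z^b|$. Finally take $(a,b)=(0,n)$. ∎

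## 4. Spin systems

The main step is a pointwise reverse log-Sobolev inequality for one sweep.

**Lemma 7.** *For $f>0$, define the probability measure $Q_y(x)=f(x)T(y,x)/Tf(y)$. For all $y,y'$,*
$$\sum_i\Big(\log\frac{Tf(y)}{Tf(y^i)}\Big)_+^2\le A\,\mathrm{KL}\big(Q_y\,|\,T(y,\cdot)\big).$$

*Proof.* Write $Q=Q_y$. Let $p_j$ and $q_j$ be the conditional laws of $x_j$ given $x_{<j}$ under $T(y,\cdot)$ and $Q$ respectively. Thus $p_j=\pi(\cdot\mid x_{<j},y_{>j})$. The corresponding conditional law under $T(y^i,\cdot)$ is $p_je^{b_{ij}}/p_j(e^{b_{ij}})$. Therefore
$$\frac{T(y^i,x)}{T(y,x)}=M_ie^{S_i},\qquad M_i=\prod_j\frac{e^{b_{ij}(x_j)}}{q_j(e^{b_{ij}})},\qquad S_i=\sum_j\log\frac{q_j(e^{b_{ij}})}{p_j(e^{b_{ij}})}.$$
Since $\mathbb E_QM_i=1$, Jensen's inequality gives
$$\frac{Tf(y^i)}{Tf(y)}=\mathbb E_Q[M_ie^{S_i}]\ge\exp\mathbb E_Q[M_iS_i].$$
By Cauchy–Schwarz,
$$\Big(\log\frac{Tf(y)}{Tf(y^i)}\Big)_+^2\le\mathbb E_QM_i^2\cdot\mathbb E_QS_i^2.\tag{3}$$

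*The factor $M_i$.* Let $c_{ij}=\max b_{ij}-\min b_{ij}$, which depends on $x$ only through $x_{<j}$. Choosing $s,s'$ to attain these oscillations in row $i$ shows that $\sum_jc_{ij}^2\le\sigma^2$ for every $x$.

The function $\psi(t)=\log q_j(e^{tb_{ij}})$ has $\psi''\le c_{ij}^2/4$. Hence the $j$th factor of $M_i$ has conditional second moment
$$e^{\psi(2)-2\psi(1)+\psi(0)}\le e^{c_{ij}^2/4}.$$
Successive conditioning gives $\mathbb E_Q[M_i^2\exp(-\sum_jc_{ij}^2/4)]\le1$. Thus
$$\mathbb E_QM_i^2\le e^{\sigma^2/4}.\tag{4}$$

*The vector $S=(S_i)$.* Fix $x$. Write $q_j-p_j=\tau_j(\nu_j-\nu_j')$, where $\tau_j=\|q_j-p_j\|_{\rm TV}$ and $\nu_j,\nu_j'$ are probability measures. Independently draw $s_j\sim\nu_j$, $s_j'\sim\nu_j'$, and $t$ uniform on $[0,1]$. Differentiating along the segment from $p_j$ to $q_j$ gives
$$\log\frac{q_j(e^{b_{ij}})}{p_j(e^{b_{ij}})}
=\tau_j\,\mathbb E\,\frac{e^{b_{ij}(s_j)}-e^{b_{ij}(s_j')}}{((1-t)p_j+tq_j)(e^{b_{ij}})}
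=\tau_j\,\mathbb E\big[B_{ij}(1+\epsilon_{ij})\big].$$
Here $|\epsilon_{ij}|\le e^{c_{ij}}-1$ by the mean value theorem.

Since $(e^u-1)/u$ is increasing, $\sum_j\epsilon_{ij}^2\le(e^\sigma-1)^2$. Each column of $B$ has norm at most $\Theta$, so
$$\sum_i\Big(\sum_j\epsilon_{ij}B_{ij}\tau_j\Big)^2\le(e^\sigma-1)^2\sum_{i,j}B_{ij}^2\tau_j^2\le(e^\sigma-1)^2\Theta^2|\tau|^2.$$
Together with $|B\tau|\le\Theta|\tau|$, this yields $|S|\le\Theta e^\sigma|\tau|$.

Pinsker's inequality and the chain rule give $\mathbb E_Q|\tau|^2\le\frac12\mathrm{KL}(Q|T(y,\cdot))$. Now sum (3) over $i$ and use (4). ∎

### Proof of Theorem 1

If $A=0$, Lemma 7 gives $T=\Pi$, and the bounds involving $A$ are immediate. So assume $A>0$ when proving them.

Let $y\sim\pi$ and $y_i'\sim\pi(\cdot\mid y_{-i})$. Each pair $(y,y^i)$ is exchangeable. Using also $1-u\le\log(1/u)$, we obtain
$$\mathcal E(g,g)=\mathbb E\sum_i\big(g(y)-g(y^i)\big)_+^2,\qquad
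\mathcal E(g,\log g)\le\mathbb E\Big[g(y)\sum_i\Big(\log\frac{g(y)}{g(y^i)}\Big)_+^2\Big].\tag{5}$$

**(a)** Apply Lemma 7 to $f=1+\varepsilon u$, divide by $\varepsilon^2$, let $\varepsilon\to0$, and average. By (5),
$$\mathcal E(Tu,Tu)\le\tfrac A2\big(\|u\|^2-\|Tu\|^2\big).$$
If $\pi(u)=0$, the left side is at least $\lambda\|Tu\|^2$. This gives the lower bound.

**(b)** We differentiate norms, in the manner of Gross. Fix $f>0$. For $p,q\ge1$, put
$$g=T(f^p),\qquad \nu=\frac{g^q\pi}{\pi(g^q)},\qquad \Phi(p,q)=\frac1{pq}\log\pi(g^q).$$
Let $\mathsf H=\mathrm{KL}(\nu|\pi)$ and $\mathsf K=\mathbb E_{y\sim\nu}\mathrm{KL}(Q_y|T(y,\cdot))$, where $Q_y$ is now formed from $f^p$. Explicitly,
$$\mathsf H=q\,\nu(\log g)-\log\pi(g^q),\qquad \mathsf K=\nu\Big(\frac{T(f^p\log f^p)}g-\log g\Big).$$
Differentiation gives
$$\partial_q\Phi=\frac{\mathsf H}{pq^2},\qquad\partial_p\Phi=\frac{\mathsf K+\mathsf H/q}{p^2}.$$
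The modified log-Sobolev inequality for $g^q$, together with (5) and Lemma 7, gives $\mathsf H\le aq^2\mathsf K$, where $a=A/\rho$.

Fix $q_0>1$, and let $p(q)=(1+aq_0)/(1+aq)$ for $1\le q\le q_0$. Then
$$\frac{d}{dq}\Phi(p(q),q)=\frac{\mathsf H/q^2-a\mathsf K}{p(q)(1+aq)}\le0.$$
Hence
$$\log\|Tf\|_{q_0}=\Phi(1,q_0)\le\Phi(p(1),1)=\log\|f\|_{p(1)},$$
and $p(1)=1+\eta(q_0-1)$. General $f$ follows from $|Tf|\le T|f|$ and continuity.

The relation $p-1=\eta(q-1)$ implies $q'-1=\eta(p'-1)$ for the conjugate exponents. By duality, $T^*$ satisfies the same family of inequalities. Differentiating them at $q=1$ gives $\operatorname{Ent}_\pi T^*f\le\eta\operatorname{Ent}_\pi f$, which is the entropy contraction.

**(c)** Let $t=\lceil(1+A/\rho)\Lambda\rceil$, so that $\eta^t\le e^{-\Lambda}$. Iterating (b) gives
$$\|T^tf\|_2\le\|f\|_{1+\eta^t}\le\pi_*^{-\eta^t}\|f\|_1\le e\|f\|_1.$$
The same bound for $T^*$ gives $\|T^t\|_{2\to\infty}\le e$. By (a) and $\rho\le2\lambda$, we have $\|T-\Pi\|^2\le\eta$. Since $\Lambda\ge1$,
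$$\|T^{10t}-\Pi\|_{1\to\infty}\le e^2\eta^{4t}\le e^{-2}.$$
This proves the first assertion.

Let $\rho_{\rm LS}$ be the best constant in $\rho_{\rm LS}\operatorname{Ent}_\pi f^2\le\mathcal E(f,f)$. We use three facts from [7]:

- $\rho\ge4\rho_{\rm LS}$;
- $c/\rho_{\rm LS}\le t_\infty^{\rm Gl}\le C\Lambda/\rho_{\rm LS}$;
- $\operatorname{Ent}_\nu f^2\le C\log(1/b_*)\operatorname{Var}_\nu f$ if $\nu$ is a law on a finite set whose atoms all have mass at least $b_*$, with $b_*\le1/2$.

The first two facts and $\rho\le2$ give $t_\infty^{\rm scan}\le C(1+A)\Lambda\, t_\infty^{\rm Gl}$.

For the reverse bound, now let $t=t_\infty^{\rm scan}$. The chain rule gives $\mathrm{KL}(\mu|\nu P_j)\le\mathrm{KL}(\mu|\nu)+\mathrm{KL}(\mu|\mu P_j)$ for all $\mu,\nu$. Iterating, as in [10],
$$\mathrm{KL}(\mu|\mu T^t)\le t\sum_j\mathrm{KL}(\mu|\mu P_j).$$
The density $g$ of $\mu T^t$ with respect to $\pi$ satisfies $\|g-1\|_\infty\le e^{-2}\|\mu-\pi\|_1$, where $\|\mu-\pi\|_1=\sum_x|\mu(x)-\pi(x)|$. By Pinsker's inequality,
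$$\mathrm{KL}(\mu|\pi)-\mathrm{KL}(\mu|\mu T^t)=\mu(\log g)\le(\mu-\pi)(g-1)\le2e^{-2}\mathrm{KL}(\mu|\pi).$$
Thus $\mathrm{KL}(\mu|\pi)\le2t\sum_j\mathrm{KL}(\mu|\mu P_j)$. Applying the third fact to each full conditional gives $1/\rho_{\rm LS}\le Ct\log(1/b_*)$. The second fact finishes the proof. ∎

### Proof of Corollary 2

Let $J^\triangle$ be the strictly lower triangular part of $J$ in the chosen order. Then
$$B_{ij}=J^\triangle_{ij}\langle y_i'-y_i,\,s_j-s_j'\rangle.$$
So $B$ equals $J^\triangle\otimes I$ multiplied on each side by a block diagonal matrix of norm at most $2$. Hence $\Theta\le4\|J^\triangle\|$. Also $|B_{ij}|\le4|J_{ij}|$, so $\sigma\le4\|J\|$.

In case 1, the Schur test gives $\|J^\triangle\|\le K$. In case 3, Lemma 6 with $F(x)=Jx$ and $y=0$ gives $\|J^\triangle\|\le K\ell$.

For case 2, split dyadically to write $J^\triangle=\sum_{k=0}^{\ell-1}J^{(k)}$. Each $J^{(k)}$ is a direct sum of submatrices $J_{I\times I'}$, where $I,I'$ are disjoint and have size at most $s=2^k<n$. The standard Gaussian matrix bound is
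$$\mathbb P\big(\|J_{I\times I'}\|>\beta(2\sqrt s+u)/\sqrt n\big)\le e^{-u^2/2}.$$
Over all orders there are at most $(en/s)^{2s}$ such pairs $(I,I')$. Take $u^2=8s\log(en/s)$. The failure probability at level $k$ is then at most $(en/s)^{-2s}\le n^{-2}$. With probability at least $1-\ell/n^2$, every order therefore satisfies
$$\|J^\triangle\|\le\beta\sum_{s=2^k<n}\sqrt{s/n}\,\big(2+\sqrt{8\log(en/s)}\big)\le C\beta.\qquad∎$$

## 5. Strongly log-concave targets

### A coupling of one sweep

Assume (2) and $\mathrm{KL}(\mu|\pi)<\infty$. Set $\mu_0=\mu$ and $\mu_j=\mu_{j-1}P_j$, and let
$$D_j=\mathrm{KL}(\mu_{j-1}|\pi)-\mathrm{KL}(\mu_j|\pi),\qquad D=\sum_jD_j=\mathrm{KL}(\mu|\pi)-\mathrm{KL}(\mu T|\pi).$$
By the chain rule, $D_j$ is the average relative entropy of $\mu_{j-1}(\cdot\mid x_{-j})$ with respect to $\pi(\cdot\mid x_{-j})$.

Start from $X\sim\mu$. At step $j$, replace $X_j$ by $Y_j$ using an optimal $W_2$ coupling of these two conditional laws. Optimal couplings can be chosen measurably [24, Cor. 5.22]. By (2),
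$$Z^j:=(Y_{\le j},X_{>j})\sim\mu_j,\qquad\mathbb E|X_j-Y_j|^2\le\frac2mD_j.\tag{6}$$
In particular, $Y\sim\mu T$.

### Proof of the upper bound in Theorem 3

Write $\mathsf h$ for differential entropy and $V=\sum_jV_j$. The potential $U+V$ grows at least quadratically, and $\pi(e^{(U+V)/2})<\infty$. So any law with finite relative entropy has a finite second moment and integrates $U+V$. It also integrates each $V_j$, because $V_j$ has an affine minorant. Its differential entropy and the terms of its entropy chain rule are therefore finite.

As in [3], we use a triangular transport map. Define $W_1,\dots,W_n$ recursively. Given $Y_{<j}$, let $W_j$ be the image of $Y_j$ under the Brenier map from the conditional law of $Y_j$ to $\pi(x_j\in\cdot\mid x_{<j}=W_{<j})$. Then $W_j$ is a function of $Y_{\le j}$. Moreover $W\sim\pi$ and $\mathsf h(W_j\mid Y_{<j})=\mathsf h(W_j\mid W_{<j})$.

Fix $j$ and $0<\varepsilon<1$. Put
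$$Y_j^\varepsilon=(1-\varepsilon)Y_j+\varepsilon W_j,\qquad \widetilde Z=(Y_{<j},Y_j^\varepsilon,X_{>j}).$$
We bound $\mathsf h(\widetilde Z)-\mathsf h(Z^j)$ from both sides.

Differential entropy is concave along $W_2$ geodesics [16]. Applying this conditionally on $Y_{<j}$,
$$\mathsf h(Y_j^\varepsilon\mid Y_{<j})\ge(1-\varepsilon)\mathsf h(Y_j\mid Y_{<j})+\varepsilon\,\mathsf h(W_j\mid W_{<j}).$$
Since $(Y_{<j},Y_j^\varepsilon)$ is a function of $Y_{\le j}$, we also have $\mathsf h(X_{>j}\mid Y_{<j},Y_j^\varepsilon)\ge\mathsf h(X_{>j}\mid Y_{\le j})$. The chain rule gives
$$\mathsf h(\widetilde Z)-\mathsf h(Z^j)\ge\varepsilon\big[\mathsf h(W_j\mid W_{<j})-\mathsf h(Y_j\mid Y_{<j})\big].\tag{7}$$

On the other hand, $\mu_j$ minimizes $\mathrm{KL}(\cdot|\pi)$ among laws with the same $x_{-j}$-marginal, and $\widetilde Z_{-j}=Z^j_{-j}$. Hence
$$\begin{aligned}
\mathsf h(\widetilde Z)-\mathsf h(Z^j)&\le\mathbb E\big[(U+V)(\widetilde Z)-(U+V)(Z^j)\big]\\
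&\le\varepsilon\,\mathbb E\big[\langle\nabla_jU(Z^j),W_j-Y_j\rangle+V_j(W_j)-V_j(Y_j)\big]+\tfrac12L\varepsilon^2\,\mathbb E|W_j-Y_j|^2.
\end{aligned}\tag{8}$$

Combine (7) and (8), divide by $\varepsilon$, let $\varepsilon\to0$, and sum over $j$. With $\xi=(\nabla_jU(Z^j))_{j\le n}$, we get
$$\mathsf h(W)-\mathsf h(Y)\le\mathbb E\big[\langle\xi,W-Y\rangle+V(W)-V(Y)\big].$$
Since $W\sim\pi$, strong convexity now yields
$$\begin{aligned}
\mathrm{KL}(\mu T|\pi)&=\mathbb E\big[(U+V)(Y)-(U+V)(W)\big]+\mathsf h(W)-\mathsf h(Y)\\
&\le\mathbb E\Big[\langle\xi-\nabla U(Y),W-Y\rangle-\frac m2|W-Y|^2\Big]\\
&\le\frac1{2m}\,\mathbb E\sum_j|\nabla_jU(Z^j)-\nabla_jU(Y)|^2.
\end{aligned}$$

The map $F(x)=\nabla U(x)-\frac{L+m}2x$ is $\frac{L-m}2$-Lipschitz. Because $Z^j_j=Y_j$, we may replace $\nabla_jU$ by $F_j$ in the last sum. Lemma 6 and (6) give
$$\mathrm{KL}(\mu T|\pi)\le\frac{(L-m)^2\ell^2}{8m}\,\mathbb E|X-Y|^2\le\frac{(\kappa-1)^2\ell^2}4\,D.$$
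Rearranging proves the entropy contraction. The gap bound follows by taking $\mu=(1+\varepsilon u)\pi$, with $u$ bounded and centered, and letting $\varepsilon\to0$. ∎

### Proof of the lower bound in Theorem 3

We use a Toeplitz precision matrix, as Oswald [18] did for successive over-relaxation.

*The symbol.* Put
$$N=\lfloor n/2\rfloor,\quad k=\lceil\kappa\rceil,\quad w=\lceil n^{1/16}\rceil,\quad R=k(w+1),\quad \omega=\sum_{r=1}^w\frac1r.$$
Define
$$\phi(\theta)=\Big|\frac1k\sum_{r=0}^{k-1}e^{ir\theta}\Big|^2,\qquad g(\theta)=\phi(\theta)\Big(2+\sum_{r=1}^w\frac{\sin(rk\theta)}r\Big),$$
$$a(\theta)=1+\frac{\kappa-1}8\,g(\theta)(1-\cos R\theta).$$
The sine sum is classically bounded by $2$ in absolute value. So $1\le a\le\kappa$ and $a(0)=1$. The trigonometric polynomial $g$ has degree less than $R$, and $a$ has degree less than $2R$.

The Fourier coefficients of $\phi$ are nonnegative, sum to one, and vanish at frequencies $|r|\ge k$. Also $\hat\phi_0=1/k$. It follows that
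$$\hat a_0=1+\frac{\kappa-1}{4k}\in[1,\tfrac54],\qquad\sum_r|\hat a_r|\le2\kappa\omega.$$
Let $\gamma=\sum_{r\ge0}\hat a_r$. The sum of the positive-frequency coefficients of $g$ has imaginary part $-\omega/2$. The corresponding sum for $g(\theta)\cos R\theta$ is $g(0)/2$, which is real. Therefore
$$\operatorname{Re}\gamma=\frac{1+\hat a_0}2\ge1,\qquad|\operatorname{Im}\gamma|=\frac{(\kappa-1)\omega}{16}\ge\frac{\kappa\omega}{32}.$$

*The target.* The Hermitian matrix $\Gamma=(\hat a_{i-j})_{i,j\le N}$ has spectrum in $[1,\kappa]$. Let $\pi\propto\exp(-z^*\Gamma z/2)$ on $\mathbb C^N=\mathbb R^{2N}$, scanned in the order $\operatorname{Re}z_1,\operatorname{Im}z_1,\operatorname{Re}z_2,\dots$. If $n$ is odd, add an independent standard normal coordinate.

The real and imaginary parts of $z_j$ are conditionally independent given the rest. So a sweep sends the translate of $\pi$ by $v$ to its translate by $Gv$, where
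$$G=I-M^{-1}\Gamma$$
and $M$ is the lower triangular part of $\Gamma$, including the diagonal. The translate by $v$ has relative entropy $\frac12|v|_\Gamma^2$, where $|v|_\Gamma^2=v^*\Gamma v$. In particular, $G$ is a contraction in this norm.

*An approximate eigenvector.* Take $v=(1,\dots,1)$ and $\zeta=1-1/\gamma$. Then
$$1\ge|\zeta|^2=1-\hat a_0/|\gamma|^2\ge1-C(\kappa\omega)^{-2}.$$
Let $u=Gv-\zeta v$, so that $Mu=Mv/\gamma-\Gamma v$. This vector vanishes outside its first and last $2R$ entries, and each entry has modulus at most $4\kappa\omega$. Since $M+M^*=\Gamma+\hat a_0I$,
$$|u|_\Gamma^2=2\operatorname{Re}\langle u,Mu\rangle-\hat a_0|u|^2\le|Mu|^2\le64R\kappa^2\omega^2.$$
Also $|v|_\Gamma^2\ge N$. Telescoping $G^tv-\zeta^tv$ gives
$$\frac{|G^tv|_\Gamma}{|v|_\Gamma}\ge|\zeta|^t-8t\kappa\omega\sqrt{R/N}.$$

The assumption $n\ge\kappa^8$ implies $(\kappa\omega)^6R\le C\kappa^7n^{1/16}\omega^6\le Cn$. So the right side is at least $1-Ct(\kappa\omega)^{-2}$. Since $\omega\ge\frac1{16}\log n$, it is at least $1/2$ for $t\le c\kappa^2\log^2n$. ∎

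## 6. Beyond convexity: proof of Theorem 4

Assume $\mathrm{KL}(\mu|\pi)<\infty$, and keep the notation and coupling of (6). For a set $I$ of blocks, let $N_I^h$ be the kernel that adds independent $N(0,h)$ noise to every coordinate in those blocks. Define
$$\Delta_I^h(\nu)=\mathrm{KL}(\nu|\pi)-\mathrm{KL}(\nu N_I^h|\pi N_I^h).$$
By the chain rule, this is the average relative entropy between the posteriors under $\nu$ and $\pi$, given the noisy observation. We bound $\Delta_{[n]}^h(\mu T)$ by a dyadic induction with two ingredients.

**Splitting.** If $I$ is the disjoint union of $I_1$ and $I_2$, and $hL<1$, then
$$\Delta_I^h(\nu)\le\frac{1+hL}{1-hL}\big(\Delta_{I_1}^h(\nu)+\Delta_{I_2}^h(\nu)\big).\tag{9}$$

Indeed, the posterior of $x_I$ under $\pi$ has a potential that is $(h^{-1}-L)$-strongly convex and $(h^{-1}+L)$-smooth. For such a measure, [3, Thm. 3.1] bounds relative entropy by the condition number times the sum of the blockwise conditional relative entropies. Apply this with the two blocks $I_1,I_2$, and average over the observation.

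Given $x_{I_2}$, its noisy copy carries no further information about $x_{I_1}$. So the term for $I_1$ averages to $\Delta_{I_1}^h(\nu)$, and similarly for $I_2$.

**Shifting.** Suppose $Z\sim\nu$ and $Z'\sim\nu'$ agree outside $I$. For $\delta>0$,
$$\mathrm{KL}(\nu'N_I^{h+\delta}|\pi N_I^{h+\delta})\le\mathrm{KL}(\nu N_I^h|\pi N_I^h)+\frac{\mathbb E|Z-Z'|^2}{2\delta}.\tag{10}$$

This is an instance of shifted composition [1]. To prove it, let $\xi,\xi'$ be independent standard Gaussians on the blocks in $I$, independent of $(Z,Z')$. Compare the law of
$$\big(Z+\sqrt h\,\xi,\ \ Z'+\sqrt h\,\xi+\sqrt\delta\,\xi'\big)$$
with $(\pi N_I^h)(dx)\,N_I^\delta(x,dx')$.

The first component contributes $\mathrm{KL}(\nu N_I^h|\pi N_I^h)$. Given the first component, the increment is a mixture of Gaussians with means $Z'-Z$ and variance $\delta$. By convexity, it contributes at most $\mathbb E|Z-Z'|^2/(2\delta)$. Discarding the first component proves (10).

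For $I=(a,b]$, write $D_I=\sum_{j\in I}D_j$. If $a\le i,e\le b$, then (6) and (10) give
$$\Delta_I^h(\mu_i)\le\Delta_I^{h+\delta}(\mu_e)+\Big(1+\frac1{m\delta}\Big)D_I.\tag{11}$$

**Induction.** Set
$$h=\frac1{8L\ell},\qquad\delta=\frac h\ell,\qquad h_k=2h-k\delta,\qquad\theta=1+\frac2{3\ell},\qquad E=1+\frac1{m\delta}.$$
For noise variances at most $2h$, the constant in (9) is at most $\theta$. We claim that for $0\le k\le\ell$, every $I=(a,b]$ with $|I|\le2^k$, and every $a\le i\le b$,
$$\Delta_I^{h_k}(\mu_i)\le\theta^k(1+kE)D_I.\tag{12}$$

If $I=\{j\}$, the observation reveals $x_{-j}$. The left side is then at most $D_j$ for $i=j-1$, and is zero for $i=j$.

Otherwise split $I$ into $I_1=(a,e]$ and $I_2=(e,b]$, each of size at most $2^{k-1}$. The induction hypothesis applies to both halves at the same measure $\mu_e$. By (11) and (9),
$$\begin{aligned}
\Delta_I^{h_k}(\mu_i)&\le\theta\big(\Delta_{I_1}^{h_{k-1}}(\mu_e)+\Delta_{I_2}^{h_{k-1}}(\mu_e)\big)+ED_I\\
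&\le\theta^k\big(1+(k-1)E\big)D_I+ED_I .
\end{aligned}$$
This proves (12). Since $\theta^\ell<2$ and $m\le L$, we conclude that
$$\Delta_{[n]}^h(\mu T)\le\frac{20L\ell^3}m\,D.\tag{13}$$

**Conclusion.** Under the log-Sobolev hypothesis, the forward heat-flow estimate of Chen, Chewi, Salim and Wibisono [5] states that
$$\mathrm{KL}(\nu N_{[n]}^h|\pi N_{[n]}^h)\le\frac{\mathrm{KL}(\nu|\pi)}{1+\alpha h}.$$
Therefore
$$\mathrm{KL}(\mu T|\pi)\le\Big(1+\frac1{\alpha h}\Big)\Delta_{[n]}^h(\mu T)\le\frac{9L\ell}\alpha\cdot\frac{20L\ell^3}m\,D=KD.$$
This proves (a).

For (b), apply (13) to $\mu=(1+\varepsilon u)\pi$, with $u$ bounded and centered, and let $\varepsilon\to0$. This gives (13) with every relative entropy replaced by a $\chi^2$-divergence. Under the Poincaré hypothesis, the heat-flow estimate holds for $\chi^2$ with the same factor [5]. The same calculation then gives $\|T^*u\|^2\le K(\|u\|^2-\|T^*u\|^2)$. Such functions $u$ are dense among centered functions, so (b) follows. ∎

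## 7. Inexact updates: proof of Theorem 5

The argument is in the spirit of the Xu–Zikatanov identity [26]. Reverse the labels, so that $T=P_n\cdots P_1$ and $S=K_n\cdots K_1$. The hypotheses give $K_jP_j=P_jK_j=P_j$.

Put $Q_j=I-P_j$. Define two forward sequences and one backward sequence:
$$u_0=\phi_0=f,\qquad u_j=K_ju_{j-1},\qquad\phi_j=P_j\phi_{j-1},$$
$$\psi_n=Tf,\qquad\psi_{j-1}=P_j\psi_j.$$
Let $D=\|f\|^2-\|Tf\|^2$ and $e_j=\langle u_j,\phi_j-\psi_j\rangle$. Since $\psi_0=T^*Tf$, we have $e_0=D$ and $e_n=0$.

Between indices $j-1$ and $j$, the $P_j$-components of all three sequences are unchanged. Also $Q_j\phi_j=Q_j\psi_{j-1}=0$. Hence
$$D=\sum_j(e_{j-1}-e_j)=\sum_j\Big(\langle Q_ju_{j-1},Q_j\phi_{j-1}\rangle+\langle Q_ju_j,Q_j\psi_j\rangle\Big).\tag{14}$$
By Pythagoras,
$$\sum_j\|Q_j\phi_{j-1}\|^2=D,$$
$$\sum_j\|Q_j\psi_j\|^2=\|Tf\|^2-\|T^*Tf\|^2=D-\|f-T^*Tf\|^2\le D.$$
Moreover $Q_ju_j=(K_j-P_j)Q_ju_{j-1}$, so $\|Q_ju_j\|\le r\|Q_ju_{j-1}\|$.

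Put $E=\sum_j\|Q_ju_{j-1}\|^2$. Cauchy–Schwarz in (14) gives $D\le(1+r)\sqrt{ED}$, that is, $D\le(1+r)^2E$. Finally,
$$\|f\|^2-\|Sf\|^2=\sum_j\big(\|Q_ju_{j-1}\|^2-\|Q_ju_j\|^2\big)\ge(1-r^2)E\ge\frac{1-r}{1+r}\,D.\qquad∎$$
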